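\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Riesz transform on manifolds with mixed ends:\\ an elementary proof for $1<q<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract}.
Li, Shen and Wang proved that the Riesz transform $\nabla\L^{-1/2}$ is bounded on $L^q$, $1<q<2$, on connected sums with both parabolic and non-parabolic ends. Chen, Jiang, Li and Li reached the same conclusion on every complete manifold by solving an obstacle problem. We give a short proof that needs neither heat kernel bounds nor an obstacle problem. A scalar ordinary differential equation and one integration by parts yield
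$$\int_M\min\{|\nabla\L^{-1/2}f|^2,\lambda^2\}\,d\mu\le4\int_M\min\{|f|^2,\lambda|f|\}\,d\mu,$$
and the $L^q$ estimate follows by integrating in $\lambda$.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
A manifold whose ends grow at different rates is not doubling, so the usual Calder\'on--Zygmund theory does not apply to its Riesz transform. This note shows that for $1<q<2$ the transform can be estimated on $L^q$ by a direct computation with harmonic functions. We begin by fixing the framework.

\subsection{Setting}
Let $M$ be a complete connected Riemannian manifold, with measure $\mu$, gradient $\nabla$ and non-negative Laplace--Beltrami operator $\L$. Its Riesz transform is
\begin{equation}\label{def-R}
\R=\nabla\L^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty\nabla e^{-s\L}\,\frac{ds}{\sqrt s}.
\end{equation}

We write $M=M_1\#\cdots\#M_\ell$ if removing some compact set from $M$ leaves $\ell$ disjoint open sets $E_i$, with $E_i$ isometric to the complement of a compact set in $M_i$. Let $V_i(x,r)$ be the volume of the ball $B_i(x,r)$ in $M_i$. The manifold $M_i$ is \emph{non-collapsed} if $\inf_xV_i(x,1)>0$. It satisfies $(LY)$ if its heat kernel obeys
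$$\frac{C^{-1}}{V_i(x,\sqrt t)}e^{-\frac{d(x,y)^2}{ct}}\le h_{i,t}(x,y)\le\frac C{V_i(x,\sqrt t)}e^{-c\frac{d(x,y)^2}t},\quad\forall x,y\in M_i,\ t>0.$$
It satisfies $(RCA)$ if, for some $o\in M_i$, some $\kappa>1$ and all large $r$, any two points at distance $r$ from $o$ are joined by a path in $B_i(o,\kappa r)\setminus B_i(o,r/\kappa)$.

\subsection{Main result and state of the art}
The study of $\R$ on complete manifolds was initiated by Strichartz \cite{Str}. Bakry \cite{Bak} proved its $L^q$-boundedness for $1<q<\infty$ under non-negative Ricci curvature. Coulhon and Duong \cite{CD99} treated $1<q\le2$ under doubling and a Gaussian upper bound, and conjectured in \cite{CD03} that completeness alone suffices in this range. For connected sums, see \cite{CCH,HS,JLL}. The result we are concerned with is \cite[Theorem 1.1]{LSW}, whose original proof rests on the heat kernel estimates of Grigor'yan and Saloff-Coste \cite{GS}.

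\begin{thm}[Li--Shen--Wang]\label{main}
Let $M=M_1\#\cdots\#M_\ell$, $\ell\ge2$, where the $M_i$ are complete, connected, non-compact, non-collapsed manifolds of one dimension which satisfy $(LY)$ and $(RCA)$. Suppose that each $M_i$ has a point $x_i$ and an exponent $n_i$ for which, uniformly in $1\le r\le R<\infty$, either
\begin{enumerate}
\item[\rm(i)] $n_i>2$ and $V_i(x_i,R)/V_i(x_i,r)\gtrsim(R/r)^{n_i}$, or
\item[\rm(ii)] $n_i\le2$ and $V_i(x_i,R)/V_i(x_i,r)\sim(R/r)^{n_i}$.
\end{enumerate}
Suppose also that $1\le\min_in_i<2<\max_in_i$ and that some $n_i$ equals $2$. Then $\R$ is bounded on $L^q(M)$ for every $1<q<2$.
\end{thm}

The geometric hypotheses are now known to be unnecessary. Ouyang, Spector and Stockdale \cite{OSS} used a fractional obstacle problem to get a dimension-free weak type $(1,1)$ bound on $\mathbb R^n$. Chen, Jiang, Li and Li \cite{CJLL} carried this method to all complete manifolds and so proved the Coulhon--Duong conjecture. Their argument is the simplest earlier proof of Theorem \ref{main} known to us; for related work see \cite{GM,MWZ,Ouh}. We shall deduce Theorem \ref{main} from the following inequality.

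\begin{thm}\label{general}
Let $M$ be complete, connected and of infinite volume. For every real-valued $f\in L^2(M)$,
\begin{equation}\label{trunc}
\int_M\min\{|\R f|^2,\lambda^2\}\,d\mu\le4\int_M\min\{|f|^2,\lambda|f|\}\,d\mu,\quad\forall\lambda>0,
\end{equation}
and consequently
\begin{equation}\label{Lq}
\|\R f\|_q^q\le\frac{2q}{q-1}\,\|f\|_q^q,\quad\forall\,1<q<2.
\end{equation}
\end{thm}

\begin{rem}\rm
\begin{enumerate}
\item[(i)] Boundedness in this generality is due to \cite{CJLL}. Our contribution is the proof.

\item[(ii)] In \cite{CJLL} one solves the non-local equation $(\L^{1/2}+\kappa)v+\beta_\varepsilon(v)=f$ by minimization, where $\beta_\varepsilon$ is a bounded monotone penalty. The sub-Markov property of the Poisson semigroup gives an $L^1$ bound and a comparison principle. One then constructs a limit as $\varepsilon\to0$, identifies its contact set, uses that Sobolev gradients vanish on level sets, removes $\kappa$, and interpolates.

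The proof below has no variational problem, Markov property, comparison principle, compactness argument or contact set. The functions we differentiate are smooth, and the auxiliary parameters are removed in a numerical inequality.

\item[(iii)] From \cite{OSS,CJLL} we borrow the idea of a bounded monotone nonlinearity, which either saturates or forces the gradient of its argument to be small. Equations with such terms go back to Br\'ezis and Strauss \cite{BS}; see also \cite{BS26}. The step that we believe to be new is to replace $\L^{1/2}$ in the penalized equation by $-\partial_t$ on $M\times(0,\infty)$. The equation becomes an ordinary differential equation, and a nonlinear variant of Rellich's identity \cite{Rel} supplies the estimate.

Sharp truncated second moment bounds for coordinate Riesz transforms were obtained by another method in \cite{BHV}. The passage from \eqref{trunc} to \eqref{Lq} is the computation behind Marcinkiewicz's theorem.
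\end{enumerate}
\end{rem}

\subsection{Plan of the paper}
Section 2 lists the standard facts that we use. Section 3 introduces the auxiliary function and proves its energy estimate. Both theorems are proved in Section 4.

Functions are real-valued unless stated otherwise, and $\|\cdot\|_p$ is the norm of $L^p(M)$. On $M\times(0,\infty)$, the operators $\nabla$ and $\L$ act in $x\in M$, and a subscript $t$ denotes $\partial_t$.

\section{Preliminaries}

\subsection{Some basic notation}
Put $A=\L^{1/2}$ and $W^{1,2}(M)=\{v\in L^2(M):|\nabla v|\in L^2(M)\}$. Since $M$ is complete, $C_c^\infty(M)$ is dense in $W^{1,2}(M)$, and $\L$ is the self-adjoint operator of the form $\int_M|\nabla v|^2\,d\mu$ on this space; see \cite{Gri,Str}. Thus $A$ has domain $W^{1,2}(M)$, and
\begin{equation}\label{form}
\|Av\|_2=\|\nabla v\|_2,\qquad\int_M\nabla u\cdot\nabla v\,d\mu=\int_M(\L u)\,v\,d\mu
\end{equation}
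for $v\in W^{1,2}(M)$ and $u$ in the domain of $\L$.

For a square integrable function or vector field $g$, set
$$I(g):=\int_M\min\{|g|^2,1\}\,d\mu,\qquad J(g):=\int_M\min\{|g|^2,|g|\}\,d\mu.$$
Both integrands are at most $|g|^2$ and are $1$-Lipschitz functions of $|g|^2$. Hence $I$ and $J$ are finite and continuous on $L^2$.

\subsection{The harmonic extension}\label{sec-ext}
Given $U\in W^{1,2}(M)$, let $u(\cdot,t):=e^{-tA}U$. By the spectral theorem, $u(\cdot,t)$ lies in the domain of $\L$ for $t>0$, and $u_{tt}=\L u$. So $u$ is weakly harmonic on the Riemannian product $M\times(0,\infty)$, and it is smooth there by Weyl's lemma. The spectral theorem and \eqref{form} also give, at height $t>0$,
\begin{equation}\label{spec}
\|u_t\|_2=\|\nabla u\|_2\le\min\Big\{\|AU\|_2,\frac{\|U\|_2}t\Big\},\qquad\|u_{tt}\|_2=\|\nabla u_t\|_2\le\frac{\|AU\|_2}t.
\end{equation}
Moreover, $\nabla u$ and $u_t$ are continuous from $[0,\infty)$ into $L^2$, with values $\nabla U$ and $-AU$ at $t=0$.

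\section{Estimates on the auxiliary function}
In this section $U$ and $u$ are as in Subsection \ref{sec-ext}, and $N,T>0$ are fixed.

\subsection{Construction}
For each $x\in M$, let $z(x,\cdot)$ solve the ordinary differential equation
\begin{equation}\label{ode}
z_t=\tanh(Nz)-u_t,\qquad z(x,T)=0.
\end{equation}
The right-hand side is smooth in $(x,t,z)$ and globally Lipschitz in $z$. Therefore the solution exists for all $t>0$ and is smooth in $(x,t)$; see \cite[Chapters III and V]{Har}. Set
$$a:=\tanh(Nz),\qquad\rho:=N(1-a^2).$$
Then $|a|\le1$, $0\le\rho\le N$, and the chain rule gives
\begin{equation}\label{chain}
\partial_t(u+z)=a,\qquad\nabla a=\rho\nabla z,\qquad a_t=\rho z_t.
\end{equation}

The first lemma only serves to justify the integrations that follow.

\begin{lem}\label{integrable}
Let $0<s<T$. Then $a$, $z_t$, $\nabla z$ and $\nabla a$ are bounded in $L^2(M)$, uniformly for $s\le t\le T$.
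\end{lem}

\begin{proof}
Fix $x$. Both $y=z(x,\cdot)$ and $y=\nabla z(x,\cdot)$ satisfy an equation $y'=by-g$, $y(T)=0$, with a continuous scalar coefficient $b\ge0$. For $z$ take $b=\tanh(Nz)/z$ (equal to $N$ where $z=0$) and $g=u_t$. For $\nabla z$ take $b=\rho$ and $g=\nabla u_t$. Hence
$$|y(t)|=\Big|\int_t^Te^{-\int_t^rb}\,g(r)\,dr\Big|\le\int_t^T|g(r)|\,dr.$$
Minkowski's inequality and \eqref{spec} now bound $z$ and $\nabla z$ in $L^2(M)$. It remains to note that $|a|\le N|z|$, $z_t=a-u_t$ and $|\nabla a|\le N|\nabla z|$.
\end{proof}

\subsection{The energy estimate}
Consider the density
$$Q:=|\nabla(u+z)|^2+a^2-2au_t.$$

\begin{prop}\label{energy}
We have
$$\int_MQ(\cdot,t)\,d\mu\le\frac{\|U\|_2^2}{T^2},\quad\forall\,0<t\le T,\qquad\text{and}\qquad\int_0^T\!\!\int_M\rho|\nabla z|^2\,d\mu\,dt\le\|AU\|_2^2.$$
\end{prop}

\begin{proof}
By \eqref{chain} and $a-u_t=z_t$,
\begin{align*}
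\tfrac12Q_t&=\nabla(u+z)\cdot\nabla a+(a-u_t)a_t-au_{tt}\\
&=\rho\,\big(|\nabla z|^2+z_t^2\big)+\big(\nabla u\cdot\nabla a-a\,\L u\big).
\end{align*}
Let $0<s<T$. By Lemma \ref{integrable} and \eqref{spec}, every term in the last line is integrable on $M\times[s,T]$, and $a(\cdot,t)\in W^{1,2}(M)$. By \eqref{form}, the last bracket has integral zero over $M$. Since $z(\cdot,T)\equiv0$, we also have $Q=|\nabla u|^2$ at $t=T$. Integration over $M\times[s,T]$ therefore gives
\begin{equation}\label{rellich}
\int_MQ(\cdot,s)\,d\mu+2\int_s^T\!\!\int_M\rho\,\big(|\nabla z|^2+z_t^2\big)\,d\mu\,dt=\|\nabla u(\cdot,T)\|_2^2.
\end{equation}
The first claim follows from \eqref{rellich} and \eqref{spec}. Next, $Q\ge-u_t^2$, so $\int_MQ(\cdot,s)\,d\mu\ge-\|AU\|_2^2$, while the right-hand side of \eqref{rellich} is at most $\|AU\|_2^2$. Letting $s\to0$ proves the second claim.
\end{proof}

\section{Proof of the main result}
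We first prove \eqref{trunc} for $\lambda=1$ and $f=AU$. We then pass to general $f$ and integrate in $\lambda$.

\subsection{The truncated estimate}

\begin{prop}\label{key}
For every $U\in W^{1,2}(M)$, we have $I(\nabla U)\le4J(AU)$.
\end{prop}

\begin{proof}
\textbf{Step 1: A pointwise bound.} The minimum of two numbers is at most any convex combination of them. With the weights $a^2$ and $1-a^2=\rho/N$, we get
\begin{align}
\min\{|\nabla u|^2,1\}&\le a^2+(1-a^2)|\nabla u|^2\notag\\
&\le a^2+2|\nabla(u+z)|^2+2(1-a^2)|\nabla z|^2\label{young}\\
&=2Q+(4au_t-a^2)+\frac2N\,\rho|\nabla z|^2.\notag
\end{align}
Since $(a-2u_t)^2\ge0$ and $|a|\le1$,
$$4au_t-a^2\le4\min\{u_t^2,|u_t|\}.$$

\textbf{Step 2: Integration.} Let $0<\delta<T$. Integrating Step 1 over $M\times(0,\delta)$ and applying Proposition \ref{energy}, we obtain
$$\frac1\delta\int_0^\delta\Big[I\big(\nabla u(\cdot,t)\big)-4J\big(u_t(\cdot,t)\big)\Big]\,dt\le\frac{2\|U\|_2^2}{T^2}+\frac{2\|AU\|_2^2}{N\delta}.$$
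The left-hand side does not depend on $N$ or $T$. Letting both tend to infinity shows that it is non-positive for every $\delta>0$. Its integrand is continuous on $[0,\infty)$ and equals $I(\nabla U)-4J(AU)$ at $t=0$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{form}, a function in $\ker\L$ is constant, and so it vanishes because $\mu(M)=\infty$. Given $f\in L^2(M)$, put
$$U_\varepsilon:=\frac1{\sqrt\pi}\int_\varepsilon^{1/\varepsilon}e^{-s\L}f\,\frac{ds}{\sqrt s}\in W^{1,2}(M),\qquad0<\varepsilon<1.$$
As $\ker\L=\{0\}$, the spectral theorem gives $AU_\varepsilon\to f$ in $L^2$ when $\varepsilon\to0$. By \eqref{form}, $\nabla U_\varepsilon$ converges in $L^2$ too, and its limit is $\R f$ by the definition \eqref{def-R}. Proposition \ref{key} and the continuity of $I$ and $J$ yield $I(\R f)\le4J(f)$. Replacing $f$ by $f/\lambda$ gives \eqref{trunc}.

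For $1<q<2$ and $r\ge0$,
\begin{align*}
\int_0^\infty\min\{r^2,\lambda^2\}\,\lambda^{q-3}\,d\lambda&=\frac{2r^q}{q(2-q)},\\
\int_0^\infty\min\{r^2,\lambda r\}\,\lambda^{q-3}\,d\lambda&=\frac{r^q}{(q-1)(2-q)}.
\end{align*}
Multiplying \eqref{trunc} by $\lambda^{q-3}$ and integrating over $(0,\infty)$, we obtain \eqref{Lq} by Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $i$ with $n_i>2$. By (i), $M_i$ has infinite volume, and hence so do $E_i$ and $M$. Thus \eqref{Lq} holds for real $f\in L^2(M)\cap L^q(M)$. A complex $f$ is split into its real and imaginary parts. Since $L^2(M)\cap L^q(M)$ is dense in $L^q(M)$, the operator $\R$ is bounded on $L^q(M)$ for every $1<q<2$.
\end{proof}

\begin{rem}\rm
Inequality \eqref{trunc} also contains the weak type $(1,1)$ estimate, with constant $4$. To recover the constant $2$ of \cite{OSS,CJLL}, let $\eta>0$ and use
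$$|\nabla u|^2\le(1+\eta)|\nabla(u+z)|^2+(1+\eta^{-1})|\nabla z|^2$$
in \eqref{young}. The term $4au_t-a^2$ becomes
$$2(1+\eta)au_t-\eta a^2\le\min\{\eta^{-1}(1+\eta)^2u_t^2,\ 2(1+\eta)|u_t|\}.$$
The right-hand side is again a Lipschitz function of $u_t^2$, so the same proof bounds the left-hand side of \eqref{trunc} by $2(1+\eta)\lambda\|f\|_1$. Letting $\eta\to0$ gives $\lambda\,\mu(\{|\R f|>\lambda\})\le2\|f\|_1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bak} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, On the sharp weak-type inequality for Riesz transforms, arXiv:2611.11788.

\bibitem{BS} H. Br\'ezis and W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.

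\bibitem{BS26} The Br\'ezis--Strauss decomposition and its applications, preprint, arXiv:2612.06870.

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends, Duke Math. J. 133 (2006), 59--93.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem{CD99} T. Coulhon and X. T. Duong, Riesz transforms for $1\le p\le2$, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem{CD03} T. Coulhon and X. T. Duong, Riesz transform and related inequalities on noncompact Riemannian manifolds, Comm. Pure Appl. Math. 56 (2003), 1728--1751.

\bibitem{Gri} A. Grigor'yan, Heat Kernel and Analysis on Manifolds, Amer. Math. Soc. and International Press, 2009.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Heat kernel on manifolds with ends, Ann. Inst. Fourier 59 (2009), 1917--1997.

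\bibitem{GM} C. E. Guti\'errez and J. Manfredi, A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms, arXiv:2610.26478.

\bibitem{Har} P. Hartman, Ordinary Differential Equations, Wiley, 1964.

\bibitem{HS} A. Hassell and A. Sikora, Riesz transforms on a class of non-doubling manifolds, Comm. Partial Differential Equations 44 (2019), 1072--1099.

\bibitem{JLL} R. Jiang, H.-Q. Li and H. Lin, Riesz transform on manifolds with ends of different volume growth for $1<p<2$, preprint, 2022.

\bibitem{LSW} B. Li, T. Shen and Z. Wang, Riesz transform on manifolds with mixed ends for $1<q<2$, arXiv:2609.23398.

\bibitem{MWZ} S.-C. Mao, Y. Wang and Y. Zhang, A $p=2$ dichotomy for uniform Riesz transform bounds on stratified Lie groups, arXiv:2608.20267.

\bibitem{Ouh} E. M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.

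\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.

\bibitem{Rel} F. Rellich, Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral, Math. Z. 46 (1940), 635--636.

\bibitem{Str} R. S. Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, J. Funct. Anal. 52 (1983), 48--79.

\end{thebibliography}
\end{document}
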